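\documentclass[english]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[Thermodynamic Limits of a Phosphorylation Network]{A Short Proof of the Thermodynamic Limits of a Stochastic Phosphorylation Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laurence and Robert have studied the stochastic dual phosphorylation network when the amounts of substrate and of enzymes grow proportionally. They obtained averaging principles for four regimes and determined which regimes are stable when enzymes are scarcer than substrate. We give a short, self-contained proof of these results. One argument covers the four regimes. It rests on a Lyapunov inequality and on explicit eigenfunctions of a network of $M/M/\infty$ queues. The stability of a four-dimensional dynamical system, previously checked by computer algebra for special values of the unbinding rates, is deduced from the signs of some $2{\times}2$ matrices. This argument holds for all values of the rates, which proves a conjecture of Laurence and Robert.
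\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A substrate with three forms $S_1$, $S_2$, $S_3$ is phosphorylated by an enzyme $A$ and dephosphorylated by an enzyme $B$ through the chemical reaction network (CRN)
\begin{equation}\label{CRN}
\begin{aligned}
&A{+}S_1\xrightleftharpoons[\alpha_1^-]{\alpha_1}AS_1\xrightarrow{\lambda_1}A{+}S_2\xrightleftharpoons[\alpha_2^-]{\alpha_2}AS_2\xrightarrow{\lambda_2}A{+}S_3,\\
&B{+}S_3\xrightleftharpoons[\beta_1^-]{\beta_1}BS_3\xrightarrow{\mu_1}B{+}S_2\xrightleftharpoons[\beta_2^-]{\beta_2}BS_2\xrightarrow{\mu_2}B{+}S_1.
\end{aligned}
\end{equation}
The unbinding rates $\alpha_i^-$, $\beta_i^-$ are non-negative and the other eight rates are positive. The kinetics are those of stochastic mass action. Counting free and bound molecules, there are $N$ copies of substrate, $E_N$ copies of $A$ and $F_N$ copies of $B$, with
\[
\lim_{N\to+\infty}(E_N/N,F_N/N)=(e,f)\in(0,+\infty)^2.
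\]
The reaction rates do not depend on $N$.

\subsection{Stable Regimes}
Laurence and Robert~\cite{LR} identified four sets $H$ of species which can remain $O(1)$ while all the others are of the order of $N$:
\begin{align*}
\text{(L)}\quad&\{S_2,S_3,A,AS_2,BS_3\},&\text{(E)}\quad&\{A,B\},\\
\text{(R)}\quad&\{S_1,S_2,B,BS_2,AS_1\},&\text{(S)}\quad&\{S_1,S_2,S_3\}.
\end{align*}
In each regime, on some time interval, the concentrations of the species outside $H$ converge to the solution of an ODE, and the occupation measure of the species of $H$ has an explicit limit. These averaging principles are Theorems~3.1, 3.3, 4.1 and~A.1 of~\cite{LR}. The set $H$ is \emph{stable} when this holds for all times, for an open set of initial concentrations.

The main result of~\cite{LR} combines these theorems with an analysis of the ODEs into the classification of Table~\ref{Tab}. The last column, Proposition~3.6 of~\cite{LR}, is proved there with Maple when the four unbinding rates are all equal to $0$ or all equal to $1$. It is conjectured to hold in general.

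\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
&(L)&(R)&(E)\\ \hline
$\lambda_1e<\mu_2f$, \ $\mu_1f>\lambda_2e$&stable&none&none\\ \hline
$\lambda_1e>\mu_2f$, \ $\mu_1f<\lambda_2e$&none&stable&none\\ \hline
$\lambda_1e>\mu_2f$, \ $\mu_1f>\lambda_2e$&none&none&stable\\ \hline
$\lambda_1e<\mu_2f$, \ $\mu_1f<\lambda_2e$&stable&stable&unstable\\ \hline
\end{tabular}
\medskip
\caption{The positive equilibrium of each limiting ODE when $e{+}f{<}1$. When it is stable, so is the set $H$.}\label{Tab}
\end{table}

\subsection*{Contributions}
We prove the four averaging principles and the whole of Table~\ref{Tab}, using no result of~\cite{LR}. The convergence holds as long as the solution of the ODE stays positive, and the table holds for arbitrary unbinding rates.

One point of the original statements has to be corrected. In regime~(L), the limit involves a jump process which counts the copies of $AS_2$ and $BS_3$. The initial copies of $S_3$ bind to $B$ at once, so they must be included in the second coordinate of its initial state. They are omitted in~\cite{LR}. The same applies to $S_1$ in regime~(R).

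\subsection{A Technical Overview}
\begin{enumerate}
\item[a)] {\sc Fast variables}.\\
The proof in~\cite{LR} bounds the coordinates through a series of couplings with $M/M/\infty$ queues, and then uses the compactness method of Kurtz~\cite{Kurtz}. Here the function $5^{|y|}$ of the fast variables gives all the bounds, and an explicit solution of the Poisson equation identifies the limit.

Averaging by means of a Poisson equation is classical, see Papanicolaou, Stroock and Varadhan~\cite{PSV} and, for CRNs, Kang, Kurtz and Popovic~\cite{KKP}. So is stopping the process when it leaves a tube around the solution of the ODE, see Darling and Norris~\cite{DN}. Our eigenfunctions are a multivariate form of the Charlier polynomials used by Karlin and McGregor~\cite{KM}. The closest general result that we know is due to Anderson, Cappelletti and Kurtz~\cite{ACK}. Under a moment hypothesis, it treats $O(1)$ species which are all fast and form a complex balanced network. Regimes~(E) and~(S) have this structure, but~(L) and~(R) do not.

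\item[b)] {\sc Slow $O(1)$ variables}.\\
As in the appendix of~\cite{LR}, these are handled jump by jump. We count $S_3$ together with $BS_3$ and drive the limit with the same Poisson processes as the CRN. The induction then takes place on a fixed sample path.

\item[c)] {\sc Stability properties}.\\
In regime~(E), the linearized ODE reduces to a second order equation in $\R^2$, which we examine in the eigenbasis of its stiffness matrix. The total substrate variables that we use go back to Borghans, de Boer and Segel~\cite{BBS}. Vassena~\cite{Vas} uses the same variables, and a quadratic eigenvalue problem, to rule out Hopf bifurcations for the six-dimensional deterministic model of~\eqref{CRN}. That proof ends with Hurwitz determinants and computer-checked positivity certificates. For the ODE considered here, Lemma~\ref{Matrix} avoids both.
\end{enumerate}

\subsection{Organization of the Paper}
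Section~\ref{ModelSec} sets up the model and solves the Poisson equation. Section~\ref{AvSec} proves the averaging principle. Section~\ref{UnderSec} applies it when $e{+}f{<}1$ and establishes Table~\ref{Tab}. Section~\ref{SatSec} gives the limit when $e{+}f{>}1$.

\section{Stochastic Model}\label{ModelSec}
\subsection{The Markov Process}
The state $V_N\in\N^9$ lists the numbers of copies $X_j^N$ of $S_j$, $U_A^N$ and $U_B^N$ of free enzymes, $A_i^N$ of $AS_i$, $B_1^N$ of $BS_3$ and $B_2^N$ of $BS_2$. Lower case letters denote the corresponding concentrations, and $|\cdot|$ is the $\ell^1$ norm.

A reaction is named after its rate constant $\kappa$. Its jump is $\zeta_\kappa$, and its rate $\rho_\kappa$ is $\kappa$ times the product of the numbers of copies of its reactants. Four reactions are \emph{bindings}, and eight are \emph{break-ups} of a complex. With independent unit Poisson processes $\mathcal P_\kappa$, the same for all $N$, we take
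\begin{equation}\label{Rep}
V_N(t)=V_N(0)+\sum_\kappa\zeta_\kappa\,\mathcal P_\kappa\left(\int_0^t\rho_\kappa(V_N(s))\diff s\right),
\end{equation}
see Section~6.4 of~\cite{EK}. The argument of $\mathcal P_\kappa$ is the \emph{clock} of $\kappa$. Let $\Omega_N$ be the generator. The state space is finite, so Dynkin's formula holds for every function $g$: the process
\[
g(V_N(t))-g(V_N(0))-\int_0^t\Omega_Ng(V_N(s))\diff s
\]
is a martingale, whose predictable quadratic variation grows at rate $\sum_\kappa\rho_\kappa(V)\,(g(V{+}\zeta_\kappa)-g(V))^2$ in state $V$.

\subsection{Thermodynamic Limits Framework}
The network is invariant under the exchange
\begin{equation}\label{Sym}
S_1\leftrightarrow S_3,\quad A\leftrightarrow B,\quad (\alpha_i,\alpha_i^-,\lambda_i)\leftrightarrow(\beta_i,\beta_i^-,\mu_i),\quad e\leftrightarrow f,
\end{equation}
which maps~(L) to~(R). It is therefore enough to consider (L), (E) and~(S).

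The species outside $H$ are called \emph{large}. In $H$, the complexes are called \emph{slow} and the free molecules \emph{fast}. Only~(L) has slow species, namely $AS_2$ and $BS_3$. We write a state as $(Nv,y,z)$ and the process as $(Nv_N(t),Y_N(t),Z_N(t))$, the three blocks being the large, fast and slow coordinates. A reaction is \emph{dominant} if it has a large reactant. The following facts are read off from~\eqref{CRN}.
\begin{itemize}
\item A dominant reaction is either the break-up of a large complex, or the binding of a large molecule with a fast one. Its rate is $Nr_\kappa(v,y)$, with $r_\kappa$ linear in $v$ and affine in $y$.
\item Every fast species is a reactant of some dominant binding.
\item The non-dominant reactions are $\alpha_2,\alpha_2^-,\lambda_2,\beta_1^-,\mu_1$ in regime~(L), and there are none in (E) and~(S). Their total rate is $O(|y|^2+|z|)$.
\end{itemize}

Let $\mathcal E_H$ be the set of $v\in(0,+\infty)^{H^c}$ for which the large species contain a total amount $1$ of substrate, $e$ of enzyme $A$ and $f$ of enzyme $B$. The initial states will satisfy
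\begin{equation}\label{Init}
(Y_N(0),Z_N(0))\text{ does not depend on }N,\qquad \lim_{N\to+\infty}v_N(0)=v_0\in\mathcal E_H.
\end{equation}
The occupation measure $\Lambda_N^T$ on $[0,T]\times\N^H$ is defined by
\[
\langle\Lambda_N^T,\Psi\rangle=\int_0^T\Psi(s,Y_N(s),Z_N(s))\diff s.
\]

\begin{definition}\label{StabDef}
The set $H$ is \emph{stable} if there is a non-empty open subset $O$ of $\mathcal E_H$ with the following property. Under~\eqref{Init} with $v_0\in O$, for every $T>0$, the pair $((v_N(t))_{t\le T},\Lambda_N^T)$ converges in distribution to a deterministic path in $O$ and a random measure whose time marginal is Lebesgue measure on $[0,T]$.
\end{definition}
This is Definition~2.1 of~\cite{LR}, where openness has to be understood relative to the conservation relations.

\subsection{Networks of $M/M/\infty$ Queues}
Fix $v\in(0,+\infty)^{H^c}$, and let $\zeta_\kappa^{\rm f}$ be the fast block of $\zeta_\kappa$. The dominant reactions act on $y$ through the generator
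\[
Q_vg(y)=\sum_{\kappa\text{ dominant}}r_\kappa(v,y)\left(g(y+\zeta_\kappa^{\rm f})-g(y)\right).
\]
Under $Q_v$, a fast species $j$ is produced at a total rate $p_j(v)\ge0$, and each of its molecules is removed at a rate $d_j(v)>0$. Molecules are produced one at a time, with a single exception: in regime~(L), reaction $\lambda_1$ releases $S_2$ and $A$ together, at rate $\lambda_1a_1$. Set
\[
m_j=\frac{p_j}{d_j},\qquad c=\frac{\lambda_1a_1}{d_{S_2}+d_A}\ \text{ in regime (L)}.
\]
In regimes (E) and~(S), the terms containing $\xi_{S_2}\xi_A$ below are absent. With multi-index notation, let $\pi_v$ be the distribution with generating function
\begin{equation}\label{Gen}
G_v(\xi)=\int(1+\xi)^y\,\pi_v(\mathrm{d}y)=\exp\Bigl(\sum_jm_j\xi_j+c\,\xi_{S_2}\xi_A\Bigr).
\end{equation}
In (E) and~(S) it is a product of Poisson distributions with means $m_j$. In~(L), $m_{S_3}=0$, so $y_{S_3}=0$, and $(y_{S_2},y_A)$ is distributed as $(n_1{+}n_0,n_2{+}n_0)$, where $n_0,n_1,n_2$ are independent Poisson variables with means $c$, $m_{S_2}{-}c$, $m_A{-}c$. This is the distribution found in Proposition~2.6 of~\cite{LR}.

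Let $\mathcal G$ be the space of polynomials in $y$ whose coefficients are smooth functions of $v\in(0,+\infty)^{H^c}$. Both $Q_v$ and $\pi_v$ act on the variable $y$ only.

\begin{proposition}[Poisson equation]\label{Poisson}
For every $\varphi\in\mathcal G$ there is $g\in\mathcal G$ such that $Q_vg=\varphi-\pi_v(\varphi)$.
\end{proposition}
\begin{proof}
Let $\mathcal D=\sum_jd_j\xi_j\,\partial/\partial\xi_j$. We have $\mathcal D\log G_v=\sum_jp_j\xi_j+\lambda_1a_1\xi_{S_2}\xi_A$. Separating productions from removals gives
\[
Q_v(1+\xi)^y=(\mathcal D\log G_v)\,(1+\xi)^y-\mathcal D(1+\xi)^y,
\]
which means that $(Q_v+\mathcal D)\bigl[(1+\xi)^y/G_v(\xi)\bigr]=0$. Expand
\[
\frac{(1+\xi)^y}{G_v(\xi)}=\sum_kh_k(v,y)\,\xi^k.
\]
Then $h_k\in\mathcal G$, $h_0=1$ and $Q_vh_k=-\langle k,d\rangle h_k$, with $\langle k,d\rangle>0$ for $k\ne0$.

The coefficient of $\xi^k$ in $(1+\xi)^y$ is $\binom yk=\prod_j\binom{y_j}{k_j}$. Its mean under $\pi_v$ is the coefficient $G_{v,k}$ of $\xi^k$ in $G_v$. Multiplying the expansion by $G_v$, we get
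\[
\binom yk-G_{v,k}=\sum_{0\ne l\le k}G_{v,k-l}\,h_l=Q_v\Bigl(-\sum_{0\ne l\le k}\frac{G_{v,k-l}}{\langle l,d\rangle}\,h_l\Bigr).
\]
Every $\varphi\in\mathcal G$ is a finite combination of the $\binom yk$, with coefficients smooth in $v$.
\end{proof}

\section{Averaging Principle}\label{AvSec}
Let $\Phi(v,y)$ be the sum over the dominant reactions of $r_\kappa(v,y)$ times the large block of $\zeta_\kappa$. The limiting ODE is
\begin{equation}\label{ODE}
\dot v=\Phi(v,m(v)),\qquad v(0)=v_0.
\end{equation}
At $y=m(v)$ the dominant reactions have no net effect on any species of $H$, so~\eqref{ODE} preserves the conservation relations. Let $[0,t_*)$ be the maximal interval of existence of its solution in $\mathcal E_H$.

In regime~(L), let $W_N=(A_2^N,X_3^N{+}B_1^N)$. Only four reactions change $W_N$. We define a jump process $L$ on $\N^2$, with $L(0)=W_N(0)$, as in~\eqref{Rep} and with the same Poisson processes, from the following jumps and rates at time $s$ in state $\ell$:
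\begin{equation}\label{LRates}
\begin{array}{c|cccc}
\kappa&\alpha_2&\alpha_2^-&\lambda_2&\mu_1\\ \hline
\text{jump of $W_N$ and of $L$}&(1,0)&(-1,0)&(-1,1)&(0,-1)\\
\text{rate }q_\kappa(s,\ell)&\alpha_2\,\pi_{v(s)}(y_{S_2}y_A)&\alpha_2^-\ell_1&\lambda_2\ell_1&\mu_1\ell_2
\end{array}
\end{equation}
By~\eqref{Gen}, $\pi_v(y_{S_2}y_A)=m_{S_2}m_A+c$. In regimes (E) and~(S), $Z_N$ and $L$ are absent.

\begin{theorem}\label{Main}
Assume~\eqref{Init} and let $T<t_*$. Then, for every continuous function $\Psi$ with compact support in $[0,T]\times\N^H$,
\[
\sup_{t\le T}|v_N(t)-v(t)|\longrightarrow0,\qquad
\langle\Lambda_N^T,\Psi\rangle\longrightarrow\int_0^T\!\!\int\Psi(s,y,L(s))\,\pi_{v(s)}(\mathrm{d}y)\diff s,
\]
in probability as $N\to+\infty$. In particular $((v_N(t))_{t\le T},\Lambda_N^T)$ converges in distribution.
\end{theorem}

Choose $\eps>0$ such that the compact set $K$ of points within distance $2\eps$ of $v([0,T])$ is contained in $(0,+\infty)^{H^c}$, and define
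\[
\tau=T\wedge\inf\{t:\ |v_N(t)-v(t)|\ge\eps\ \text{ or }\ |Y_N(t)|+|Z_N(t)|\ge2\log N\}.
\]
We take $N$ large. On $[0,\tau]$ we then have $v_N\in K$ and $|Y_N|+|Z_N|=O(\log N)$. The letter $C$ denotes constants which do not depend on $N$.

\subsection{Bounds on the $O(1)$ Variables}
\begin{lemma}\label{Bound}
We have $\E\int_0^\tau5^{|Y_N(s)|}\diff s\le C$, and
\[
\P\left(|Y_N(\tau)|+|Z_N(\tau)|\ge2\log N\right)\longrightarrow0.
\]
\end{lemma}
\begin{proof}
Only break-ups increase $|y|$, each by at most $2$. Their total rate is $O(N)$, as there are at most $N$ complexes. The dominant bindings decrease $|y|$ by $1$, at total rate $N\sum_jd_j(v)y_j$. Hence there is $\delta>0$ such that, for $v\in K$,
\[
\Omega_N5^{|y|}\le N\,5^{|y|}(C-\delta|y|)\le N\bigl(C'-5^{|y|}\bigr).
\]
Dynkin's formula gives
\[
\E\,5^{|Y_N(\tau)|}+N\,\E\int_0^\tau5^{|Y_N(s)|}\diff s\le5^{|Y_N(0)|}+C'NT.
\]
This proves the first claim, and also that $\P(|Y_N(\tau)|\ge\log N)\le CN^{1-\log5}\to0$.

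In regime~(L), $|Z_N|\le|W_N|$, and only reaction $\alpha_2$ increases $|W_N|$. Its rate is at most $\alpha_25^{|Y_N|}$. So $\E|Z_N(\tau)|\le C$ by the first claim, and $\P(|Z_N(\tau)|\ge\log N)\to0$.
\end{proof}

\subsection{Fast $O(1)$ Variables}
\begin{lemma}\label{Fast}
If $\varphi\in\mathcal G$, or if $\varphi$ is a bounded function of $y$, then
\[
\E\sup_{t\le\tau}\left|\int_0^t\left(\varphi(v_N(s),Y_N(s))-\pi_{v_N(s)}(\varphi)\right)\diff s\right|\longrightarrow0.
\]
\end{lemma}
\begin{proof}
For $\varphi\in\mathcal G$, take $g$ from Proposition~\ref{Poisson}. Up to time $\tau$, the function $g$, its increments and its derivatives in $v$ are $O(\log^CN)$. The dominant reactions have rate $O(N\log N)$ and move $v$ by $O(1/N)$. The other reactions have rate $O(\log^2N)$. Hence
\[
\Omega_Ng=NQ_vg+O(\log^CN)=N(\varphi-\pi_v(\varphi))+O(\log^CN).
\]
By Dynkin's formula, the integral in the statement equals $-\mathcal M(t)/N+O(N^{-1}\log^CN)$, where $\mathcal M$ is a martingale with $\E\,\mathcal M(\tau)^2=O(N\log^CN)$. Doob's inequality settles this case.

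A bounded $\varphi$ has the Newton expansion $\varphi(y)=\sum_k\Delta^k\varphi(0)\binom yk$, whose iterated differences satisfy $|\Delta^k\varphi(0)|\le2^{|k|}\|\varphi\|_\infty$. The polynomial $\varphi_n$ made of the terms with $|k|\le n$ therefore satisfies
\[
|\varphi(y)-\varphi_n(y)|\le2^{-n}\|\varphi\|_\infty\sum_k4^{|k|}\binom yk=2^{-n}\|\varphi\|_\infty\,5^{|y|}.
\]
The function $\pi_v(5^{|y|})=G_v(4,\dots,4)$ is bounded on $K$. With Lemma~\ref{Bound}, replacing $\varphi$ by $\varphi_n$ changes the expectation by at most $C2^{-n}$. Let $N$, and then $n$, go to infinity.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
\subsubsection{The large variables}
Apply Dynkin's formula to $v_N$ up to time $\tau$. The non-dominant reactions contribute $O(N^{-1}\log^2N)$ to the drift, and the martingale has second moment $O(N^{-1}\log N)$. As $\Phi$ is affine in $y$, we have $\pi_v(\Phi)=\Phi(v,m(v))$, and Lemma~\ref{Fast} gives
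\[
v_N(t)=v_0+\int_0^t\Phi\bigl(v_N(s),m(v_N(s))\bigr)\diff s+o(1),
\]
uniformly in $t\le\tau$, in probability. The vector field is Lipschitz on $K$, so $\sup_{t\le\tau}|v_N(t)-v(t)|\to0$ in probability by Gronwall's lemma. Together with Lemma~\ref{Bound}, this shows that $\P(\tau=T)\to1$, and the first convergence is proved.

If $\varphi(y)$ is a polynomial or a bounded function, $\pi_v(\varphi)$ is continuous in $v$. Lemma~\ref{Fast} thus becomes
\begin{equation}\label{Avg}
\sup_{t\le T}\left|\int_0^t\left(\varphi(Y_N(s))-\pi_{v(s)}(\varphi)\right)\diff s\right|\longrightarrow0\quad\text{in probability}.
\end{equation}
It suffices to prove the second convergence almost surely along a further subsequence of any given subsequence. We may therefore assume that~\eqref{Avg} holds almost surely for the indicator of each point and, in regime~(L), for $y_{S_2}y_A$ and $y_{S_3}$. From now on the sample path is fixed.

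\subsubsection{The slow $O(1)$ variables}
This step concerns regime~(L). By~\eqref{Avg}, $\int_0^TX_3^N(s)\diff s\to0$, and each of the four reactions of~\eqref{LRates} has in the CRN the clock
\begin{equation}\label{Clock}
\int_0^tq_\kappa(s,W_N(s))\diff s+o(1),\qquad\text{uniformly in }t\le T.
\end{equation}
Almost surely, $L$ has finitely many jumps $t_1<t_2<\cdots$ on $[0,T]$, each due to a single reaction. We show by induction on $k$ that, if $t_k<T$, then for large $N$ the first $k$ jumps of $W_N$ are due to the same reactions as those of $L$, at times converging to $t_1,\dots,t_k$.

Suppose this holds for some $k\ge0$, with $t_0=0$, and put
\[
\Theta_\kappa(t)=\int_0^tq_\kappa(s,L(s\wedge t_k))\diff s.
\]
Until the next jump of $L$, its clock for $\kappa$ is $\Theta_\kappa$. Until the next jump of $W_N$, the clock~\eqref{Clock} is $\Theta_\kappa+o(1)$. Both clocks are waiting for the same point $\sigma_\kappa>\Theta_\kappa(t_k)$ of $\mathcal P_\kappa$. After $t_k$, each $\Theta_\kappa$ is constant or strictly increasing. Therefore:
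\begin{itemize}
\item at any time $t<t_{k+1}\wedge T$, we have $\Theta_\kappa(t)<\sigma_\kappa$ for all four reactions;
\item if $t_{k+1}<T$, then just after $t_{k+1}$ we have $\Theta_\kappa>\sigma_\kappa$ for the reaction which fires in $L$, and $\Theta_\kappa<\sigma_\kappa$ for the other three.
\end{itemize}
These inequalities are strict, so they survive the $o(1)$ errors. This completes the induction. The first item also shows that, after matching the last jump of $L$ before $T$, $W_N$ makes no further jump before any given $t<T$, for large $N$.

Hence, for almost every $t\le T$, $W_N(t)=L(t)$ for large $N$. Since $Z_N=W_N$ whenever $X_3^N=0$, the Lebesgue measure of $\{t\le T:Z_N(t)\ne L(t)\}$ tends to $0$.

\subsubsection{The occupation measure}
By the previous step, we may replace $Z_N$ by $L$ in $\langle\Lambda_N^T,\Psi\rangle$. The function $\Psi$ vanishes outside a finite set of values of $y$. For each of these values, the functions
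\[
s\mapsto\mathbf 1_{\{Y_N(s)=y\}}-\pi_{v(s)}(\{y\})
\]
are bounded by $1$, and their integrals over any interval tend to $0$ by~\eqref{Avg}. Step functions being dense in $L^1([0,T])$, their integrals against $s\mapsto\Psi(s,y,L(s))$ tend to $0$ as well. Summing over $y$ proves the theorem.\qed

\begin{corollary}\label{StabCor}
If~\eqref{ODE} has an asymptotically stable equilibrium in $\mathcal E_H$, then $H$ is stable.
\end{corollary}
\begin{proof}
Take for $O$ the basin of attraction. It is open and forward invariant, and $t_*=+\infty$ for $v_0\in O$.
\end{proof}

\section{Underloaded Case, $e{+}f{<}1$}\label{UnderSec}
\subsection{Weight on the Left or on the Right}
In regime~(L), the set $\mathcal E_H$ consists of the points
\[
(x_1,a_1,u_B,b_2)=(1{-}e{-}b_2,\ e,\ f{-}b_2,\ b_2),\qquad 0<b_2<f.
\]
The distribution $\pi_v$ is given by
\[
m_{S_2}=\frac{\lambda_1e+\beta_2^-b_2}{\beta_2u_B},\qquad
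m_A=\frac{(\lambda_1+\alpha_1^-)e}{\alpha_1x_1},\qquad
c=\frac{\lambda_1e}{\beta_2u_B+\alpha_1x_1}.
\]
The ODE reads $\dot b_2=\beta_2u_Bm_{S_2}-(\mu_2+\beta_2^-)b_2=\lambda_1e-\mu_2b_2$, so that
\[
b_2(t)=b_2(0)\exp(-\mu_2t)+\frac{\lambda_1e}{\mu_2}\bigl(1-\exp(-\mu_2t)\bigr).
\]
Theorem~\ref{Main} thus gives Theorem~3.1 of~\cite{LR}, with the initial state of $L$ corrected, and its image under~\eqref{Sym} gives Theorem~A.1. The formula for $b_2(t)$ and Corollary~\ref{StabCor} yield the first two columns of Table~\ref{Tab}.

\begin{corollary}
In regime \textup{(L)}, the ODE has an equilibrium in $\mathcal E_H$ if and only if $\lambda_1e<\mu_2f$. It then attracts all of $\mathcal E_H$, and $H$ is stable. The same holds in regime \textup{(R)} with the condition $\mu_1f<\lambda_2e$.
\end{corollary}

\subsection{Few Free Enzymes}
In regime~(E), the set $\mathcal E_H$ is defined by
\[
a_1+a_2=e,\qquad b_1+b_2=f,\qquad x_1+x_2+x_3=1-e-f,
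\]
all coordinates being positive. With $\bar\lambda_i=\lambda_i+\alpha_i^-$ and $\bar\mu_i=\mu_i+\beta_i^-$, the means of the two Poisson distributions are
\[
m_A=\frac{\bar\lambda_1a_1+\bar\lambda_2a_2}{\alpha_1x_1+\alpha_2x_2},\qquad
m_B=\frac{\bar\mu_1b_1+\bar\mu_2b_2}{\beta_1x_3+\beta_2x_2}.
\]
The ODE is
\begin{align*}
\dot x_1&=\mu_2b_2+\alpha_1^-a_1-\alpha_1x_1m_A,&\dot a_1&=\alpha_1x_1m_A-\bar\lambda_1a_1,\\
\dot x_3&=\lambda_2a_2+\beta_1^-b_1-\beta_1x_3m_B,&\dot b_1&=\beta_1x_3m_B-\bar\mu_1b_1,
\end{align*}
and Theorem~\ref{Main} gives Theorem~3.3 of~\cite{LR}. We rewrite it as
\begin{equation}\label{ODEE}
\begin{aligned}
\dot x_1+\dot a_1&=\mu_2b_2-\lambda_1a_1,&\qquad\dot a_1&=\theta_A\bar\lambda_2a_2-(1-\theta_A)\bar\lambda_1a_1,\\
\dot x_3+\dot b_1&=\lambda_2a_2-\mu_1b_1,&\qquad\dot b_1&=\theta_B\bar\mu_2b_2-(1-\theta_B)\bar\mu_1b_1,
\end{aligned}
\end{equation}
where $\theta_A=\alpha_1x_1/(\alpha_1x_1+\alpha_2x_2)$ and $\theta_B=\beta_1x_3/(\beta_1x_3+\beta_2x_2)$. Let
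\[
M=\begin{pmatrix}\lambda_1&\mu_2\\ \lambda_2&\mu_1\end{pmatrix}.
\]

\begin{proposition}[Equilibrium]\label{Equi}
Assume that $\lambda_1e-\mu_2f$ and $\mu_1f-\lambda_2e$ are non-zero. The ODE~\eqref{ODEE} has an equilibrium in $\mathcal E_H$ if and only if they have the same sign. The equilibrium is then unique, and $\det M$ has this sign too.
\end{proposition}
\begin{proof}
The two equations on the left give $\mu_2b_2=\lambda_1a_1$ and $\mu_1b_1=\lambda_2a_2$. With $a_1+a_2=e$ and $b_1+b_2=f$, these imply
\[
a_1\det M=\mu_2(\mu_1f-\lambda_2e),\qquad a_2\det M=\mu_1(\lambda_1e-\mu_2f),
\]
so the signs must agree. Conversely, if they agree, comparing $\lambda_1e\cdot\mu_1f$ with $\mu_2f\cdot\lambda_2e$ shows that $\det M$ has the common sign. The formulas above then define the unique solution $(a_1,a_2,b_1,b_2)$, and it is positive. The two equations on the right prescribe positive values for $x_1/x_2$ and $x_3/x_2$. These determine $x_1,x_2,x_3$, whose sum is $1-e-f$.
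\end{proof}

\begin{lemma}\label{Matrix}
Let $R$ and $M$ be $2{\times}2$ matrices with positive entries, with $\det R>0$, and let $D$ be diagonal with positive diagonal entries. Put
\[
\chi(s)=\det\left(s^2I+s(D+R)+RM\right).
\]
If $\det M>0$, all the roots of $\chi$ have a negative real part. If $\det M<0$, then $\chi$ has a positive root.
\end{lemma}
\begin{proof}
The polynomial $\chi$ is monic and $\chi(0)=\det R\det M$, which proves the second claim.

Assume that $\det M>0$. The matrix $RM$ has positive entries and a positive determinant. Its eigenvalues therefore satisfy $\nu_1>(RM)_{11}>\nu_2>0$, with eigenvectors proportional to $((RM)_{12},\,\nu_i-(RM)_{11})$. So $P^{-1}RMP=\operatorname{diag}(\nu_1,\nu_2)$ for some matrix $P$, with the sign patterns
\[
P=\begin{pmatrix}+&-\\+&+\end{pmatrix},\qquad
P^{-1}=\begin{pmatrix}+&+\\-&+\end{pmatrix},\qquad
M^{-1}=\begin{pmatrix}+&-\\-&+\end{pmatrix}.
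\]
Let $\mathbf r_i$ be the columns of $P$, $\mathbf l_i$ the rows of $P^{-1}$, and $(\gamma_{ij})=P^{-1}(D+R)P$. Clearly $\gamma_{11}=\mathbf l_1(D+R)\mathbf r_1>0$. From $\mathbf l_2RM=\nu_2\mathbf l_2$ we get
\[
\gamma_{22}=\mathbf l_2D\,\mathbf r_2+\nu_2\,\mathbf l_2M^{-1}\mathbf r_2>0,
\]
because every term of these two products is positive. Moreover,
\[
\gamma_{11}\gamma_{22}-\gamma_{12}\gamma_{21}=\det(D+R)>\det R>0.
\]

Suppose that $\chi(s)=0$ with $\Re s\ge0$. Then $s\ne0$, and in the basis $(\mathbf r_1,\mathbf r_2)$ the equation reads
\[
\omega_1\omega_2=\gamma_{12}\gamma_{21},\qquad\text{where }\ \omega_i=s+\gamma_{ii}+\nu_i/s.
\]
We have $\Re\omega_i\ge\gamma_{ii}>0$. As $\omega_1\omega_2$ is real, this forces $\Im\omega_1\,\Im\omega_2\le0$. Hence
\[
\omega_1\omega_2=\Re\omega_1\,\Re\omega_2-\Im\omega_1\,\Im\omega_2\ge\gamma_{11}\gamma_{22}>\gamma_{12}\gamma_{21},
\]
a contradiction.
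\end{proof}

\begin{theorem}[Stability of the equilibrium]\label{StabE}
Let $e+f<1$, and let the rates $\alpha_i^-,\beta_i^-\ge0$ be arbitrary.
\begin{enumerate}
\item If $\lambda_1e>\mu_2f$ and $\mu_1f>\lambda_2e$, the equilibrium of~\eqref{ODEE} is asymptotically stable, and $H=\{A,B\}$ is stable.
\item If $\lambda_1e<\mu_2f$ and $\mu_1f<\lambda_2e$, the equilibrium is unstable.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $a_2=e-a_1$, the expression for $\dot a_1$ in~\eqref{ODEE} is a function of $a_1$ and $\log(x_1/x_2)$. Its derivative is negative in the first variable and positive in the second. The same holds for $\dot b_1$, with the variables $b_1$ and $\log(x_3/x_2)$. Since $x_2=1-e-f-x_1-x_3$, the Jacobian matrix of the two logarithms with respect to $(x_1,x_3)$ is
\[
\begin{pmatrix}1/x_1+1/x_2&1/x_2\\1/x_2&1/x_3+1/x_2\end{pmatrix}.
\]
It has positive entries and a positive determinant, and it keeps these properties when its rows are multiplied by positive numbers.

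Let $w$ and $x$ be the deviations of $(a_1,b_1)$ and $(x_1,x_3)$ from the equilibrium. The linearized system is therefore
\[
\dot w=-Dw+Rx,\qquad\dot x+\dot w=-Mw,
\]
with $D$ and $R$ as in Lemma~\ref{Matrix}. In the coordinates $(w,x{+}w)$, its characteristic polynomial is
\[
\det\begin{pmatrix}sI+D+R&-R\\M&sI\end{pmatrix}=\chi(s).
\]
By Proposition~\ref{Equi}, $\det M$ is positive in the first case and negative in the second. Lemma~\ref{Matrix} and Corollary~\ref{StabCor} conclude the proof.
\end{proof}

Proposition~\ref{Equi} and Theorem~\ref{StabE} give the last column of Table~\ref{Tab}. In its last row there are three equilibria, two of which are stable.

\section{Saturated Case, $e{+}f{>}1$}\label{SatSec}
In regime~(S), the set $\mathcal E_H$ is defined by
\[
a_1+a_2+b_1+b_2=1,\qquad u_A=e-a_1-a_2,\qquad u_B=f-b_1-b_2,
\]
all coordinates being positive. The means of the three Poisson distributions are
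\begin{gather*}
m_{S_1}=\frac{\mu_2b_2+\alpha_1^-a_1}{\alpha_1u_A},\qquad
m_{S_3}=\frac{\lambda_2a_2+\beta_1^-b_1}{\beta_1u_B},\\
m_{S_2}=\frac{\lambda_1a_1+\alpha_2^-a_2+\mu_1b_1+\beta_2^-b_2}{\alpha_2u_A+\beta_2u_B},
\end{gather*}
and the ODE~\eqref{ODE} reads
\[
\dot a_1=\mu_2b_2-\lambda_1a_1,\qquad
\dot a_2=\alpha_2u_Am_{S_2}-(\lambda_2+\alpha_2^-)a_2,\qquad
\dot b_1=\lambda_2a_2-\mu_1b_1.
\]
Theorem~\ref{Main} thus gives Theorem~4.1 of~\cite{LR}. Counting the equilibria of this last ODE is a separate algebraic question, treated in Proposition~4.3 of~\cite{LR}, which we do not revisit.

\end{document}
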